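\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\Rae}{\bR_{\mathrm{an,exp}}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{1}
\title[Schwartz functions without polynomial boundedness]{Schwartz functions and tempered distributions without polynomial boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaviv constructed Schwartz functions, tempered functions and tempered distributions on manifolds definable in polynomially bounded o-minimal structures. We show that an arbitrary expansion of the real field carries such a theory if and only if a single function eventually dominates all of its non-decreasing definable functions. This covers $\Rae$ and every o-minimal structure in a countable language. Only the flabbiness of the sheaf of tempered distributions is lost. On smooth manifolds in exponential structures no choice of test functions can save it. Using almost quasianalytic test functions, we restore it on analytic manifolds with definable Cauchy estimates, which include all analytic manifolds definable in $\Rae$. An o-minimal example shows that the estimates cannot be dropped.
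\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schwartz spaces of Nash manifolds were introduced by du Cloux \cite{dC} and by Aizenbud and Gourevitch \cite{AG}. Shaviv \cite{Sh} extended the theory to smooth manifolds definable in a polynomially bounded o-minimal structure. He also showed that his construction breaks down in all other o-minimal structures, which define the exponential function by Miller's theorem \cite{Mi}. There the Schwartz space is not invariant under definable diffeomorphisms, and an example of Schapira rules out tempered partitions of unity \cite[Section 8]{Sh}. In particular the construction does not apply to $\Rae$.

\medskip
{\bf Motivation.} Both counterexamples concern one particular definition, in which decay is measured by powers of the distance to the boundary. To ask whether another definition can succeed, we list the required properties. We consider three categories of manifolds definable in a structure $\cR$: smooth, real analytic, and \emph{controlled}. The last means analytic with definable Cauchy estimates (see \ref{manifolds}).

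\subsection{Definition}\label{axioms} Suppose that each manifold $M$ in one of these categories is assigned a Fr\'echet space $\cS(M)$ of smooth functions, with continuous point evaluations. Let $\cS^*(M)$ be its dual, and let $\cT(M)=\{t:t\cS(M)\subset\cS(M)\}$. Consider the following properties, with (1)--(6) numbered as in \cite{Sh}.
\begin{enumerate}
\item[(0)] $\cS$ is preserved by isomorphisms and by extension by zero from definable open subsets. The algebra $\cT(M)$ contains $\cS(M)$ and all morphisms $M\to\bR$.
\item[(1)] For every finite definable open cover $M=\bigcup U_i$ there are non-negative $\varphi_i\in\cT(M)$, supported in $U_i$, such that $\sum\varphi_i=1$ and $(\varphi_is)|_{U_i}\in\cS(U_i)$ for all $s\in\cS(M)$.
\item[(2)] $\cT$ is a sheaf.
\item[(3)] $\cS^*$ is a sheaf.
\item[(4)] $\cS$ is a cosheaf, with injective extension maps.
\item[(5)] $C_c^\infty(M)\subset\cS(M)$.
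\item[(6)] $\cS(M)$ contains a strictly positive function.
\end{enumerate}
We call $\cS$ a \emph{Schwartz theory} if (0)--(4) and (6) hold. The theory is \emph{full} if (5) holds too. It is \emph{flabby} if all restriction maps $\cS^*(M)\to\cS^*(U)$ are onto.

\subsection{Theorem (\cite{Sh})} If $\cR$ is o-minimal and polynomially bounded, then smooth $\cR$-manifolds carry a full and flabby Schwartz theory.

\medskip
{\bf The basic ideas.} First, we require decay faster than every definable function of the distance to the boundary. This repairs invariance and partitions of unity. However, a flat smooth function need not decay so fast. Thus $\cS(U)$ is no longer closed in $\cS(M)$, and flabbiness is lost.

Second, we shrink the space of test functions until flatness forces the required decay. In a quasianalytic class flat functions vanish. In a class that barely fails to be quasianalytic they decay extremely fast. We construct an intersection of such classes which still contains bump functions and is invariant under changes of coordinates.

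\medskip
{\bf Main results.} A \emph{growth bound} for $\cR$ is a function $E:[1,\infty)\to\bR$, not necessarily definable, such that every non-decreasing definable $f:[1,\infty)\to\bR$ satisfies $f(t)\le E(t)$ for large $t$.

\subsection{Theorem}\label{main} Let $\cR$ be any expansion of the real field. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cR$ has a growth bound;
\item[(b)] smooth $\cR$-manifolds carry a full Schwartz theory $\cS$;
\item[(c)] controlled $\cR$-manifolds carry a flabby Schwartz theory $\cS_\flat$.
\end{enumerate}
In (c) one can arrange that, for every definable open $U\subset M$, extension by zero identifies $\cS_\flat(U)$ with the closed subspace of functions in $\cS_\flat(M)$ that are flat on $M\setminus U$.

\medskip
An o-minimal structure has a growth bound if it is exponentially bounded or has a countable language (Lemma \ref{countable}). The second case includes the real field expanded by the restriction to $[1,\infty)$ of an analytic Abel function of $\exp$. That structure is o-minimal and transexponential, by Chernikov, Kaplan and Padgett \cite{CKP}. We do not decide whether every o-minimal structure has a growth bound. With no hypothesis on $\cR$, our construction still gives (0)--(5), with possibly non-metrizable spaces (Remark \ref{nonmetrizable}).

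\subsection{Corollary}\label{cor} Real analytic manifolds definable in $\Rae$, or in any reduct of it expanding the real field, carry a flabby Schwartz theory with the above description of $\cS_\flat(U)$.

\medskip
The next theorem shows that (b) and (c) cannot be merged, and that ``controlled'' cannot be replaced by ``analytic'' in (c).

\subsection{Theorem}\label{sharp} Let $\cR$ be o-minimal and not polynomially bounded.
\begin{enumerate}
\item[(i)] No Schwartz theory on smooth $\cR$-manifolds is flabby.
\item[(ii)] In none of the three categories is a Schwartz theory both full and flabby.
\item[(iii)] For some exponentially bounded such $\cR$, no Schwartz theory on analytic $\cR$-manifolds is flabby.
\end{enumerate}

{\bf Earlier work.} Sections \ref{sec-definable} and \ref{sec-general} follow the plan of \cite{Sh}, with the general \L ojasiewicz inequality of van den Dries and Miller \cite{DM} in place of the polynomial one. Test spaces defined by families of weights go back to Gelfand and Shilov \cite{GS}. Chaumat and Chollet \cite{CC} observed that intersections of non-quasianalytic classes recover properties of $C^\infty$ that single classes lack. Honda and Morando \cite{HM} showed that extendable Gevrey ultradistributions do not form a sheaf, even for subanalytic covers. Our estimate for flat functions uses the method of Bang \cite{Ba}. The example in \ref{sharp}(iii) combines the structures of Rolin, Speissegger and Wilkie \cite{RSW} with the idea behind Mandelbrojt's splitting of a smooth function into two quasianalytic ones \cite{Ma}.

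\medskip
{\bf Structure of this paper.} {\bf Section \ref{sec-prelim}} contains preliminaries. We construct the two theories together, on arbitrary open sets in {\bf Section \ref{sec-open}}, on definable ones in {\bf Section \ref{sec-definable}}, and on manifolds in {\bf Section \ref{sec-general}}. {\bf Section \ref{sec-flat}} proves flabbiness. {\bf Section \ref{sec-limits}} proves the necessity of a growth bound and Theorem \ref{sharp}. {\bf Appendix \ref{app}} supplies the estimate needed for Corollary \ref{cor}.

\medskip
{\bf Conventions and notations.} Definability allows parameters. We write $\|D^kf(x)\|$ for the norm of the $k$-th derivative as a $k$-linear map. For an open $U\subset\bR^n$ put
$$d_U(x)=\min\{\dist(x,\bR^n\setminus U),(1+|x|)^{-1}\},\qquad \rho_U=1/d_U .$$
The function $d_U$ is $1$-Lipschitz on $\bR^n$, and $\rho_U:U\to[1,\infty)$ is continuous and proper. If $V\subset U$, then $\rho_U\le\rho_V$ on $V$. Extensions by zero are usually left implicit.

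\section{Preliminaries}\label{sec-prelim}

\subsection{Definable manifolds}\label{manifolds} A definable smooth map $f$ on an open $U\subset\bR^n$ is \emph{controlled} if there is a locally bounded definable $A:U\to[1,\infty)$ with
\begin{equation}\label{cauchy}
\|D^kf(x)\|\le A(x)^{k+1}k!\qquad(x\in U,\ k\ge0).
\end{equation}
Controlled maps are analytic, and they are closed under composition by the Fa\`a di Bruno formula. The condition can be checked on a finite definable open cover, by taking the minimum of the functions $A$. Cauchy's inequalities show that definable holomorphic maps, and their restrictions to $\bR^n$, are controlled in every structure.

A smooth, analytic or controlled \emph{$\cR$-manifold} is a Hausdorff space with a finite atlas of charts onto definable open subsets of $\bR^n$, whose transition maps are definable and of the corresponding class. Definable subsets and morphisms are defined through charts. A \emph{patch} is a definable open subset isomorphic to an open subset of $\bR^n$. Sheaves and cosheaves refer to finite covers by definable open sets, as in \cite[2.1]{Sh}.

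\subsection{Lemma}\label{countable} An o-minimal structure that is exponentially bounded, or has a countable language, has a growth bound.

\medskip
Proof: It suffices to find functions $g_1,g_2,\dots$ such that each definable function is eventually below some $g_i$. Then $E(t)=\max_{i\le t}g_i(t)$ works. In the first case take the iterates of $\exp$.

In the second case each definable function is $f(a,\cdot)$ for one of countably many families $f$. By cell decomposition, the parameter space of $f$ is a finite union of cells $D$, each with a continuous $u:D\to\bR$ such that $f$ is continuous on $\{a\in D,\ t>u(a)\}$. Exhaust $D$ by countably many compact sets $K$, and take the functions $\max_{a\in K}f(a,t)$ for large $t$. \qed

\subsection{Scales and towers}\label{scales} A \emph{scale} is a set $\Theta$ of non-decreasing functions $\theta:[1,\infty)\to[1,\infty)$ with $\theta(t)\ge t$, which is closed under composition and contains a function $\ge2t^2$. Any function built from members of $\Theta$ and constants by sums, products and compositions is dominated by a member of $\Theta$. We use this freely.

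We call $\cR$ \emph{$\Theta$-bounded} if every non-decreasing definable function on $[1,\infty)$ is everywhere dominated by a member of $\Theta$.

A \emph{tower} is a sequence of integers with $N_q=1$ for $q\le0$, $N_1\ge8$, and $N_{q+1}\ge N_q^{N_q}$ for $q\ge1$. For $t\ge1$ define $\ell(t)\ge0$ by $N_{\ell(t)}\le t<N_{\ell(t)+1}$, and put
$$\theta_j(t)=N_{\ell(t)+j}\qquad(j\in\mathbb Z).$$
For $i,j\ge1$ we have $\theta_i\circ\theta_j=\theta_{i+j}$. Also $\theta_1(t)>t$ and $\theta_2(t)\ge2t^2$. So $\{\theta_j:j\ge1\}$ is a countable scale.

If $E$ is a growth bound, choose a tower with $N_{q+1}\ge E(N_q)$ for $q\geq1$. A non-decreasing definable $f$ then satisfies $f(t)\le E(\theta_1(t))\le\theta_2(t)$ for large $t$. Hence $f\le\theta_j$ everywhere for some $j$. Thus \emph{a structure with a growth bound is bounded by the scale of a tower}.

\subsubsection{Lemma (\L ojasiewicz inequality)}\label{loj} Let $\cR$ be $\Theta$-bounded, let $U\subset\bR^n$ be open and definable, and let $A$ be definable and closed in $U$. Every locally bounded definable $f:A\to\bR$ satisfies $|f|\le\theta\circ\rho_U$ for some $\theta\in\Theta$.

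\medskip
Proof: The sets $\{x\in A:\rho_U(x)\le t\}$ are compact. The supremum of $|f|$ over such a set, taken to be $0$ if it is empty, is therefore a finite non-decreasing definable function of $t$. \qed

\subsection{Classical results} We use the standard theorems on Fr\'echet spaces \cite{MV}. In particular, a continuous linear map whose transpose is onto has closed range, and separately continuous bilinear maps are continuous. We also need the following.

\subsubsection{Theorem (\cite[Theorem 1.3.5]{H})}\label{bump} Let $a_0\ge a_1\ge\dots>0$ be summable. There is a non-negative $u\in C_c^\infty(\bR)$ with $\int u=1$ and $|u^{(k)}|\le2^k/(a_0\cdots a_k)$ for all $k$.

\subsubsection{Theorem}\label{rsw} Let $1\le v(1)\le v(2)\le\dots$ satisfy $\sum 1/(lv(l))=\infty$. Expand $\bR_{\rm an}$ by the restrictions to $[-1,1]$ of all $h\in C^\infty(\bR)$ for which there is $C$ with $|h^{(k)}|\le C\,k!\,v(1)\cdots v(k)$ on $[-2,2]$ for all $k$. This structure is o-minimal and polynomially bounded \cite{RSW}. Its expansion by $\exp$ is o-minimal \cite{Sp} and exponentially bounded \cite{LMS}. In particular $\Rae$ is exponentially bounded.

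\subsubsection{Theorem (\cite[Corollary 4.7]{DMM})}\label{terms} Every function definable in $\Rae$ is given, on each of finitely many definable pieces, by a composition of field operations, restricted analytic functions, $\exp$ and $\log$.

\section{Schwartz functions and tempered functions on open subsets of $\bR^n$}\label{sec-open}

\subsection{Two systems of weights} Fix a scale $\Theta$. For integers $j,l\ge1$ we define $v_j(l)$ in one of two ways.
\begin{itemize}
\item The \emph{smooth weights} are $v_j(l)=1$ for $l\le j$, and $v_j(l)=\infty$ for $l>j$.
\item The \emph{$\flat$-weights} are defined when $\Theta$ is the scale of a tower:
$$v_j(l)=w(l)\,N_{\ell(l)-j},\qquad w(l)=\min\{l,\log N_{\ell(l)+1}\}.$$
\end{itemize}
In both cases $v_j(1)=1$, and $v_j(l)$ is non-decreasing in $l$ and non-increasing in $j$. Put
$$m_j(k)=k!\,v_j(1)\cdots v_j(k),\qquad |f|_{j,x}=\sup_{k\ge0}\frac{\|D^kf(x)\|}{m_j(k)} .$$
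For the smooth weights only the orders $k\le j$ contribute. Unless stated otherwise, the results of this section hold for both systems.

\subsection{Lemma}\label{absorb} For every $j$ there is $\theta\in\Theta$ such that
\begin{equation}\label{abs}
A^km_{j+1}(k)\le\theta(A)\,m_j(k)\qquad(A\ge1,\ k\ge0).
\end{equation}
For the $\flat$-weights and $q\ge1$ we also have
\begin{equation}\label{block}
\frac12\le\sum_{N_q\le l<N_{q+1}}\frac1{l\,w(l)}\le2 .
\end{equation}

Proof: For the smooth weights take $\theta(A)\ge A^j$. For the $\flat$-weights put $L=\theta_{j+2}(A)$. If $l\ge L$, then $p=\ell(l)-j\ge\ell(A)+2$, so
$$v_j(l)/v_{j+1}(l)=N_p/N_{p-1}\ge N_{p-1}>A .$$
For $l<L$ this ratio is at least $1$. Hence $A^km_{j+1}(k)/m_j(k)\le A^L\le L^L\le\theta_{j+3}(A)$.

The sum in \eqref{block} is at least $(\log N_{q+1}-\log N_q)/\log N_{q+1}\ge1/2$. The upper bound follows from $1/(lw(l))\le l^{-2}+1/(l\log N_{q+1})$. \qed

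\subsection{Lemma (products and compositions)}\label{calculus} With $\theta$ as in \eqref{abs},
$$|fg|_{j,x}\le\theta(2)\,|f|_{j+1,x}|g|_{j+1,x},\qquad
|g\circ\nu|_{j,x}\le\theta(1+|\nu|_{j+1,x})\,|g|_{j+1,\nu(x)} .$$

Proof: Write $v=v_{j+1}$ and $\pi(k)=v(1)\cdots v(k)$. Since $\pi(i)\pi(k-i)\le\pi(k)$, the Leibniz rule bounds $\|D^k(fg)(x)\|$ by $(k+1)m_{j+1}(k)|f|_{j+1,x}|g|_{j+1,x}$. Now use $k+1\le2^k$ and \eqref{abs}.

If $k=k_1+\dots+k_p$ with all $k_i\ge1$, then $\pi(p)\pi(k_1)\cdots\pi(k_p)\le\pi(k)$. Indeed, after deleting the factor $v(1)=1$ from each $\pi(k_i)$ there remain $k$ factors, and the $r$-th is at most $v(r)$. Put $A=|\nu|_{j+1,x}$ and $B=|g|_{j+1,\nu(x)}$. For $k\ge1$ the Fa\`a di Bruno formula gives
\begin{align*}
\|D^k(g\circ\nu)(x)\|&\le k!\sum_{p=1}^k\ \sum_{k_1+\dots+k_p=k}\frac{\|D^pg(\nu(x))\|}{p!}\prod_i\frac{\|D^{k_i}\nu(x)\|}{k_i!}\\
&\le B\,m_{j+1}(k)\sum_{p=1}^k\binom{k-1}{p-1}A^p\le B(1+A)^km_{j+1}(k).
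\end{align*}
Apply \eqref{abs} again. \qed

\subsection{Lemma (cutoff functions)}\label{cutoff} For compact $K\subset\bR^n$ and $0<r\le1$ there is a smooth $\chi_{K,r}:\bR^n\to[0,1]$ that equals $1$ near $K$ and is supported within distance $r$ of $K$. For every $j$ it satisfies $|\chi_{K,r}|_{j,x}\le\theta(1/r)$, where $\theta\in\Theta$ depends only on $j$ and $n$.

\medskip
Proof: We first find $\psi\ge0$, supported in the unit ball, with $\int\psi=1$ and $\sup_x|\psi|_{j,x}<\infty$ for all $j$. Only the $\flat$-weights need an argument. The sequence $a_0=1$, $a_l=1/(l\,w(l)2^{\ell(l)})$ is summable by \eqref{block}. Let $u$ be given by Theorem \ref{bump}. For each $j$ we have $2^{\ell(l)+1}\le N_{\ell(l)-j}$ for all but finitely many $l$, so $|u^{(k)}|\le C_jm_j(k)$. By Lemma \ref{calculus} we may take for $\psi$ a multiple of $\prod_iu(Lx_i)$, with $L$ large.

Let $\psi_\delta(x)=\delta^{-n}\psi(x/\delta)$. Define $\chi_{K,r}$ as the convolution of $\psi_{r/4}$ with the indicator function of the $r/2$-neighborhood of $K$. Then $\|D^k\chi_{K,r}\|\le C(4/r)^km_{j+1}(k)$, and \eqref{abs} applies. \qed

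\subsection{Definition}\label{def-open} Let $U\subset\bR^n$ be open. The space $\cS(U)$ consists of the smooth functions for which all the seminorms
$$\|s\|_{j,\theta}=\sup_{x\in U}\theta(\rho_U(x))\,|s|_{j,x}\qquad(j\ge1,\ \theta\in\Theta)$$
are finite. The space $\cT(U)$ consists of the smooth functions $t$ such that for every $j$ there is $\theta\in\Theta$ with $|t|_{j,x}\le\theta(\rho_U(x))$ on $U$. We call these functions \emph{tempered}. When the two systems must be distinguished, we write $\cS_\flat$ for the spaces given by the $\flat$-weights.

\subsection{Lemma}\label{basic} The space $\cS(U)$ is complete. The space $\cT(U)$ is an algebra containing $\cS(U)$, its elements act continuously on $\cS(U)$, and every $t\ge1$ in it is invertible. If $V\subset U$ is open, then $\cT(U)$ restricts into $\cT(V)$. Extension by zero maps $\cS(V)$ continuously into $\cS(U)$, and the extended functions are flat on $U\setminus V$.

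\medskip
Proof: A Cauchy net converges in $C^\infty(U)$, on which the seminorms are lower semicontinuous. This gives completeness. The algebraic assertions follow from Lemma \ref{calculus}, since $g(y)=1/y$ has $|g|_{j,y}\le1$ for $y\ge1$. Each derivative of $s\in\cS(V)$ is $O(d_V^2)$, so its extension by zero is smooth and is flat off $V$. The remaining estimates follow from $\rho_U\le\rho_V$. \qed

\subsection{Proposition}\label{multiplier} Let $\Theta$ be countable. Then $\cS(U)$ is a Fr\'echet space, it contains a strictly positive function, and $\cT(U)=\{t:t\cS(U)\subset\cS(U)\}$.

\medskip
Proof: The first assertion follows from completeness. For $x\in U$ let $\chi_x=\chi_{\{x\},d_U(x)/2}$. On its support $\rho_U\le2\rho_U(x)$. Hence each seminorm of $\chi_x$ is bounded by $\theta(\rho_U(x))$, for some $\theta$ independent of $x$.

Countably many of the sets $\{\chi_x>0\}$ cover $U$. The sum of the corresponding $\chi_x$, with sufficiently small positive coefficients, is a positive Schwartz function.

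Suppose that $t\cS(U)\subset\cS(U)$. Multiplication by $t$ is continuous by the closed graph theorem. Since $t=t\chi_x$ near $x$, the function $t$ is smooth, and $|t|_{j,x}$ is bounded by a fixed continuous seminorm of $\chi_x$. So $t$ is tempered. \qed

\section{The case of definable open subsets}\label{sec-definable}

In this section and the next, $\cR$ is $\Theta$-bounded. We work either with the smooth weights and smooth manifolds, or with the $\flat$-weights and controlled manifolds. Here $U$ and $V$ are definable open subsets of $\bR^n$.

\subsection{Lemma (invariance)}\label{invariance} Every morphism $\nu:U\to\bR^m$ is tempered. An isomorphism $\nu:U\to V$ induces an isomorphism $\cS(V)\to\cS(U)$ and a bijection $\cT(V)\to\cT(U)$.

\medskip
Proof: For the smooth weights, $|\nu|_{j,x}$ is continuous and definable in $x$. For the $\flat$-weights, \eqref{cauchy} and \eqref{abs} give $|\nu|_{j,x}\le A(x)\theta(A(x))$. In both cases Lemma \ref{loj} shows that $\nu$ is tempered.

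For an isomorphism, the same lemma gives $\theta\in\Theta$ with $\rho_V\circ\nu\le\theta\circ\rho_U$ and $\rho_U\le\theta\circ\rho_V\circ\nu$. Apply Lemma \ref{calculus} to $\nu$ and $\nu^{-1}$. \qed

\subsection{Lemma}\label{support} Let $A\subset V\subset U$, with $A$ definable and closed in $U$. Restriction to $V$ maps the functions in $\cS(U)$ that vanish off $A$ continuously into $\cS(V)$. A function in $\cT(V)$ that vanishes off $A$ extends by zero to a function in $\cT(U)$.

\medskip
Proof: By Lemma \ref{loj}, $\rho_V\le\theta\circ\rho_U$ on $A$ for some $\theta\in\Theta$. \qed

\subsection{Lemma}\label{Tsheaf} If $U=\bigcup U_i$ is a finite definable open cover and $t|_{U_i}\in\cT(U_i)$ for all $i$, then $t\in\cT(U)$.

\medskip
Proof: For each $j$ we have $|t|_{j,x}\le\theta(1/\max_id_{U_i}(x))$ for some $\theta$. Apply Lemma \ref{loj} to the continuous function $1/\max_id_{U_i}$. \qed

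\subsection{Lemma (tempered separation)}\label{urysohn} Let $B\subset V\subset U$, with $B$ definable and closed in $U$. There is a non-negative $t\in\cT(U)$ with $t\ge1$ on $B$ and $t=0$ off $V$.

\medskip
Proof: Choose $\theta$ with $\rho_V\le\theta\circ\rho_U$ on $B$. For integers $p\ge0$ put
$$K_p=\{x\in B:2^p\le\rho_U(x)\le2^{p+1}\},\qquad r_p=\frac1{2\theta(2^{p+1})},$$
and let $t=\sum_p\chi_{K_p,r_p}$. On $K_p$ we have $r_p\le d_V/2\le d_U/2$. So the $p$-th term is supported in $V\cap\{2^{p-1}\le\rho_U\le2^{p+2}\}$. The sum is therefore locally finite, and at most four terms contribute at any point $x$. For these terms $1/r_p\le2\theta(4\rho_U(x))$. Hence $t$ is tempered by Lemma \ref{cutoff}. \qed

\section{The general case}\label{sec-general}

\subsection{Definition} By Lemma \ref{invariance}, $\cS(W)$ and $\cT(W)$ are well defined for each patch $W$ of a manifold $M$. Let $\cT(M)$ consist of the functions that are tempered on every patch. Let $\cS(M)$ be the span of the extensions by zero of all the $\cS(W)$. Give it the finest locally convex topology for which all the maps $\cS(W)\to\cS(M)$ are continuous.

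By Lemma \ref{basic}, nothing changes if $M$ is itself a patch. Isomorphisms and extensions by zero induce continuous maps of Schwartz spaces, and point evaluations are continuous. Morphisms $M\to\bR$ are tempered by Lemma \ref{invariance}. By Lemma \ref{Tsheaf}, $\cT$ is a sheaf.

\subsection{Lemma}\label{supportM} Let $A\subset V\subset M$ be definable, with $A$ closed and $V$ open in $M$. Let $t\in\cT(V)$ vanish off $A$. Then $t\in\cT(M)$, and $s\mapsto(ts)|_V$ is a continuous map $\cS(M)\to\cS(V)$.

\medskip
Proof: Both assertions can be checked on each patch $W$. Apply Lemmas \ref{basic} and \ref{support} to $A\cap W\subset V\cap W\subset W$. \qed

\subsection{Proposition (partition of unity)}\label{partition} Let $M=\bigcup U_i$ be a finite definable open cover. There are non-negative $\varphi_i\in\cT(M)$ with sum $1$, such that $\varphi_i$ vanishes off a definable set $A_i\subset U_i$ that is closed in $M$. In particular (1) holds.

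\medskip
Proof: Refining the cover and adding up the resulting functions, we may assume that the $U_i$ are patches. Let $d_i$ be $d_{U_i}$, computed in a chart and extended by zero. For $\varepsilon>0$ the set $\{d_i\ge\varepsilon\}$ is compact, hence closed in $M$. So $d_i$ is continuous. Put $d=\max_id_i>0$ and
$$B_i=\{d_i=d\}\ \subset\ V_i=\{d_i>d/2\}\ \subset\ A_i=\{d_i\ge d/2\}\ \subset\ U_i .$$
Lemma \ref{urysohn} gives a non-negative $t_i\in\cT(U_i)$ that is at least $1$ on $B_i$ and vanishes off $V_i$. By Lemma \ref{supportM}, $t_i\in\cT(M)$. The sets $B_i$ cover $M$, so we may take $\varphi_i=t_i/\sum_kt_k$. The last part of (1) is Lemma \ref{supportM}. \qed

\subsection{Proposition}\label{theory} The space $\cS(M)$ is complete and consists of smooth functions, and (0)--(4) hold. For the smooth weights (5) holds. If $\Theta$ is countable, then $\cS(M)$ is a Fr\'echet space, $\cT(M)$ is its algebra of multipliers, and (6) holds.

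\medskip
Proof: Take a finite cover by patches $U_i$, and $\varphi_i$ as above. The map $s\mapsto(\varphi_is)_i$ is a continuous right inverse of the sum map $\bigoplus\cS(U_i)\to\cS(M)$. So $\cS(M)$ is isomorphic to a complemented subspace of $\bigoplus\cS(U_i)$. It is therefore complete, and Fr\'echet if $\Theta$ is countable. Each $\varphi_is$ lies in $\cT(M)$ by Lemma \ref{supportM}. Hence $\cS(M)\subset\cT(M)\subset C^\infty(M)$, which completes (0). For the smooth weights, $f\in C_c^\infty(M)$ gives $\varphi_if\in C_c^\infty(U_i)\subset\cS(U_i)$, whence (5).

Let $\Theta$ be countable. Adding positive functions from the $\cS(U_i)$ gives (6). If $t$ is a multiplier of $\cS(M)$, then $\varphi_it$ is a multiplier of $\cS(U_i)$. By Proposition \ref{multiplier} and Lemma \ref{supportM}, $\varphi_it\in\cT(M)$. Hence $t\in\cT(M)$.

It remains to prove (3) and (4), now for an arbitrary finite definable open cover. The sum map is onto by (1). Suppose that $s_i\in\cS(U_i)$ and $\sum s_i=0$. Then $s_{ik}=\varphi_is_k-\varphi_ks_i$ lies in $\cS(U_i\cap U_k)$ by Lemma \ref{supportM}. It is antisymmetric in $i,k$, and $\sum_is_{ik}=s_k$. This proves (4).

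Let $\xi_i\in\cS^*(U_i)$ agree on overlaps. The functional $\xi(s)=\sum_i\xi_i(\varphi_is)$ is continuous. For $s\in\cS(U_k)$ we have $\xi_i(\varphi_is)=\xi_k(\varphi_is)$, so $\xi(s)=\xi_k(s)$. Such a $\xi$ is unique because the sum map is onto. This proves (3). \qed

\medskip
Together with \ref{scales}, this proves (a)$\Rightarrow$(b) in Theorem \ref{main}.

\subsubsection{Remark}\label{nonmetrizable} If $\cR$ is polynomially bounded, one can take the smooth weights and the scale of iterates of $2t^2$. By \cite[Proposition 3.2.2]{Sh} this gives Shaviv's spaces. At the other extreme, every structure is bounded by the scale of all its non-decreasing definable functions $\theta(t)\ge t$. So in every structure we obtain complete locally convex spaces satisfying (0)--(5), with $\cT$ defined by the growth condition of \ref{def-open}.

\section{Flat functions and flabbiness}\label{sec-flat}

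\subsection{Lemma (cf. \cite{Ba})}\label{bang} Let $m(k)>0$ be such that $\mu_k=m(k)/m(k-1)$ is non-decreasing. Let $f\in C^\infty(\bR^n)$ be flat at $z$ and satisfy $\|D^kf\|\le m(k)$ everywhere, for all $k$. If $0\le N<N'$ and $|x-z|\le\frac14\sum_{N<l\le N'}1/\mu_l$, then
$$\|D^kf(x)\|\le2^{k-N}m(k)\qquad(k\ge0).$$

Proof: Call the conclusion $P(N,x)$. It is automatic for $k\ge N$, and $P(N',z)$ holds by flatness. Suppose that $P(l,y)$ holds and $|y'-y|\le1/(4\mu_l)$. For $k<l$, apply Taylor's formula to $D^kf$, bounding the remainder by $\|D^lf\|\le m(l)$. This gives
$$\|D^kf(y')\|\le\sum_{i=0}^{l-k}2^{k+i-l}m(k+i)\frac{|y'-y|^i}{i!}\le2^{k-l}m(k)\,e^{2\mu_l|y'-y|}\le2^{k-l+1}m(k).$$
Thus $P(l-1,y')$ holds. Now move from $z$ to $x$ in $N'-N$ such steps. \qed

\subsection{Proposition}\label{flat} Let $V\subset U\subset\bR^n$ be arbitrary open sets. If $f\in\cS_\flat(U)$ is flat on $U\setminus V$, then $f|_V\in\cS_\flat(V)$.

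\medskip
Proof: By Lemma \ref{basic} we may assume that $U=\bR^n$. Fix $i,j\ge1$. We must bound $\theta_i(t)|f|_{j,x}$ for $x\in V$, where $t=\rho_V(x)$. If $t=1+|x|$ or $\ell(t)=0$, then $\theta_i(t)\le\theta_i(1+|x|)$, and the bound holds because $f\in\cS_\flat(\bR^n)$.

Otherwise $p=\ell(t)\ge1$, and $f$ is flat at a point $z$ with
$$|x-z|=1/t\le1/N_p\le1/(8N_{p-1}).$$
Fix $J>\max(i,j)$ and normalize $f$ so that $\sup_y|f|_{J,y}\le1$. Put $m=m_J$ and $q=p-1+J$. For $N_q\le l<N_{q+1}$ we have $\mu_l=l\,w(l)N_{p-1}$. By \eqref{block}, the sum of $1/\mu_l$ over these $l$ is at least $1/(2N_{p-1})$. So Lemma \ref{bang} applies with $N=N_q-1$ and $N'=N_{q+1}-1$. It gives
$$\|D^kf(x)\|\le2^{k+1-N_q}m_J(k)\le2^km_{j+1}(k)/N_q .$$
Since $N_q=\theta_{J-1}(t)\ge\theta_i(t)$, inequality \eqref{abs} with $A=2$ bounds $\theta_i(t)|f|_{j,x}$ independently of $x$. \qed

\subsection{Theorem}\label{flabby} Let $\cR$ be bounded by the scale of a tower. Let $M$ be a controlled manifold and $V\subset M$ a definable open subset. Extension by zero is an isomorphism of $\cS_\flat(V)$ onto the closed subspace of functions in $\cS_\flat(M)$ that are flat on $M\setminus V$. The restriction map $\cS_\flat^*(M)\to\cS_\flat^*(V)$ is onto.

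\medskip
Proof: Take patches $U_i$ and functions $\varphi_i$ as in Proposition \ref{partition}. If $s\in\cS_\flat(V)$, then $\varphi_is$ lies in $\cS_\flat(U_i\cap V)$ and vanishes off $A_i$. By Lemma \ref{basic} it is flat on $M\setminus V$, and hence so is $s$.

Conversely, let $s\in\cS_\flat(M)$ be flat on $M\setminus V$. Then $\varphi_is\in\cS_\flat(U_i\cap V)$ by Proposition \ref{flat}, so $s\in\cS_\flat(V)$. Flatness is a closed condition. The open mapping and Hahn--Banach theorems finish the proof. \qed

\medskip
This proves (a)$\Rightarrow$(c) and the last assertion of Theorem \ref{main}. Corollary \ref{cor} follows from Lemma \ref{countable} and Proposition \ref{anexp}.

\section{The limits of the theory}\label{sec-limits}

In this section $\cS$ is an \emph{arbitrary} Schwartz theory on one of the three categories. By the closed graph theorem, extension by zero, pullback by an isomorphism and multiplication by an element of $\cT$ are continuous. Applying (1) to covers by two sets gives two further facts.
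\begin{itemize}
\item For disjoint closed definable $A_0,A_1\subset M$, some $\varphi\in\cT(M)$ equals $0$ on $A_0$ and $1$ on $A_1$.
\item If $s\in\cS(M)$ vanishes off a closed definable set contained in a definable open set $U$, then $s|_U\in\cS(U)$.
\end{itemize}
The next lemma uses the idea of Schapira's example \cite[8.2]{Sh}.

\subsection{Lemma}\label{decay} Let $U=(c,\infty)\times\bR$ and $s\in\cS(U)$. For every non-decreasing definable $f:[1,\infty)\to[1,\infty)$ there is $C$ such that
$$\min_{0\le y\le1}|s(c+1/t,y)|\le C/f(t)\qquad(t\ge1).$$

Proof: The closure in $U$ of $\{(c+1/t,1/f(t)):t\ge1\}$ is disjoint from $\{y\le0\}$, because $f$ is locally bounded. Let $\varphi\in\cT(U)$ be $1$ on the first set and $0$ on the second. The extension of $\varphi s$ by zero is smooth on $\bR^2$, hence Lipschitz on $[c,c+1]\times[0,1]$. Compare its values at $(c+1/t,1/f(t))$ and $(c+1/t,0)$. \qed

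\subsection{End of the proof of Theorem \ref{main}} Assume (b) or (c), and take a positive $s\in\cS((0,\infty)\times\bR)$. By Lemma \ref{decay}, $E(t)=t/\min_{0\le y\le1}s(1/t,y)$ is a growth bound. \qed

\medskip
From now on $F=\cS(\bR^2)$, with a defining sequence of seminorms $p_1\le p_2\le\dots$. Put $J=(-1,3)$, and let $s_0\in F$ be the extension by zero of a positive element of $\cS(J\times J)$. We regard a function of one variable as a function of the first coordinate $x$. Let $e_t(x)=e^{-1/(x-t)}$ for $x>t$, and $e_t(x)=0$ for $x\le t$.

\subsection{Lemma}\label{nogo} Suppose that $\cR$ defines $\exp$. Let $s\in F$ be non-negative, and positive on $J\times J$. If $e_ts\in F$ for all $t\in(0,1)$, then $\cS$ is not flabby.

\medskip
Proof: Put $A_0=(0,1)$. Given an uncountable $A_{k-1}$, choose an uncountable $B_k\subset A_{k-1}$ on which $t\mapsto p_k(e_ts)$ is bounded. All but countably many points of $B_k$ are condensation points from both sides. So there is $t_k\in B_k$ for which $A_k=B_k\cap(t_k-4^{-k},t_k)$ is uncountable.

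The $t_k$ decrease to a limit $c\in[0,1)$, and $0<t_k-c\le4^{-k}$. The sequence $e_{t_k}s$ is bounded in $F$, since $t_i\in B_k$ for $i\ge k$. Hence $g=\sum_k2^{-k}e_{t_k}s$ converges in $F$. Each term belongs to $\cS(U)$, where $U=(c,\infty)\times\bR$.

If $\cS$ is flabby, then $\cS(U)$ is closed in $F$, so $g\in\cS(U)$. For $0\le y\le1$, the $k$-th term alone gives
$$g(c+1/k,y)\ge2^{-k}e^{-2k}\min_{[0,2]\times[0,1]}s .$$
This contradicts Lemma \ref{decay} for $f(t)=e^{t^2}$. \qed

\subsection{Proof of Theorem \ref{sharp}(i) and (ii)} By \cite{Mi}, $\cR$ defines $\exp$. In the smooth category $e_t$ is a morphism, so $e_ts_0\in F$ by (0). In a full theory $e_ts_0\in C_c^\infty(\bR^2)\subset F$. Apply Lemma \ref{nogo}. \qed

\subsection{The structure for Theorem \ref{sharp}(iii)} Fix a non-principal ultrafilter $\mathcal U$ on $\bN$, and put $b_q=2^{q^2}$. For $h\in C^\infty(\bR)$ let
$$X(h)=\{q\ge1:\ |h^{(k)}|\le q\cdot k!\text{ on }[-2,2]\text{ for all }k\le b_q\}.$$
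Let $\cR_{\mathcal U}$ be the expansion of $\Rae$ by all $h|_{[-1,1]}$ with $X(h)\in\mathcal U$.

This structure is o-minimal and exponentially bounded. Indeed, a formula involves finitely many $h$, and the intersection $X$ of their sets $X(h)$ is infinite. Put $v(l)=\min\{q\in X:l\le b_q\}$. Then $|h^{(k)}|\le k!\,v(k)$ on $[-2,2]$ for $k\ge1$, and
$$\sum_l\frac1{l\,v(l)}\ge\sum_{q\in X}\frac1q\sum_{b_{q-1}<l\le b_q}\frac1l\ge\sum_{q\in X}\frac{2q-1}{2q}=\infty .$$
So Theorem \ref{rsw} applies.

Let $\cS$ now be a Schwartz theory on analytic $\cR_{\mathcal U}$-manifolds. For $n\ge1$ put
$$I_n=(2\cdot4^{-n},3\cdot4^{-n})\subset I_n'=(4^{-n},4^{1-n}).$$
If $h$ is analytic near $\overline{I_n}$, then $h|_{I_n}$ is definable, so $h$ is a multiplier of $\cS(I_n\times J)$.

\subsection{Lemma}\label{hump} For every continuous seminorm $p$ on $F$ there is $n$ with the following property. For all $u\in\cS(I_n\times J)$ and $\sigma\in F$, the seminorm $P\mapsto p(P\sigma u)$ on $\bR[x]$ is continuous in the topology of $C^\infty(\bR)$.

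\medskip
Proof: Suppose that for each $n$ some pair $u_n,\sigma_n$ violates this.

\emph{Step 1: a bound for definable functions.} After rescaling the $u_n$, the series $f=\sum u_n$ converges in $\cS((0,1)\times J)$. By (0), $F$ is an algebra with separately continuous multiplication. So there is a continuous seminorm $p'$ with $p(gg')\le p'(g)p'(g')$. Choose $\varphi_n\in\cT(\bR^2)$ equal to $1$ on $\overline{I_n}\times\bR$ and to $0$ off $I_n'\times\bR$. For $h$ analytic near $\overline{I_n}$ put
$$\gamma_n(h)=\frac{p(h\sigma_nu_n)}{1+p'(\varphi_n\sigma_n)} .$$
By the closed graph theorem, $\gamma_n$ is continuous for locally uniform convergence on any complex neighborhood of $\overline{I_n}$. If $h$ is definable and analytic on $(0,1)$, then $hf\in F$ and $h\sigma_nu_n=(\varphi_n\sigma_n)(hf)$. Therefore
\begin{equation}\label{gammabound}
\sup_n\gamma_n(h)\le p'(hf)<\infty .
\end{equation}

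\emph{Step 2: building blocks.} Let $K_n=\{z\in\mathbb C:|z|\le n,\ |\mathrm{Im}\,z|\le\mathrm{Re}\,z-4^{2-n}\}$. We construct entire functions $h_n$, real on $\bR$, and integers $1=Q_0<Q_1<\dots$ such that:
\begin{enumerate}
\item[($\alpha$)] $|h_n^{(k)}|\le2^{-n}$ on $\bR$ for $k\le b_{Q_{n-1}}$;
\item[($\beta$)] $|h_n|\le2^{-n}$ on $K_n$, and $\gamma_i(h_n)\le2^{-n}$ for $i<n$;
\item[($\gamma$)] $\gamma_n(h_n)>n+\sum_{i<n}\gamma_n(h_i)$;
\item[($\delta$)] $1+\sum_{i\le n}|h_i^{(k)}|\le Q_nk!$ on $[-2,2]$ for all $k$.
\end{enumerate}
At stage $n$ take $\chi\in C_c^\infty(I_n')$ equal to $1$ near $\overline{I_n}$. By the choice of $u_n,\sigma_n$, there is a polynomial $P$ such that $g=\chi P$ satisfies ($\alpha$) and ($\gamma$) in place of $h_n$. The entire functions
$$g_\lambda(z)=\sqrt{\lambda/\pi}\int g(x)e^{-\lambda(z-x)^2}dx\qquad(\lambda>0)$$
also satisfy ($\alpha$).

If $g$ equals a polynomial on an open interval $I$, then as $\lambda\to\infty$ the $g_\lambda$ converge to that polynomial locally uniformly on $\{|\mathrm{Im}\,z|<\dist(\mathrm{Re}\,z,\bR\setminus I)\}$. This is clear for the transform of the polynomial itself. The difference is an integral over $\bR\setminus I$, where $\mathrm{Re}\,(z-x)^2\ge\varepsilon(1+x^2)$ for some $\varepsilon>0$, locally uniformly in $z$.

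Apply this near $\overline{I_n}$, where $g=P$, and on $(4^{1-n},\infty)$, where $g=0$. It shows that $h_n=g_\lambda$ satisfies ($\beta$) and ($\gamma$) for large $\lambda$. Cauchy's inequalities then provide $Q_n$.

\emph{Step 3: the contradiction.} For $\epsilon\in\{0,1\}$ let $h^\epsilon=\sum_{n\equiv\epsilon\ (\mathrm{mod}\ 2)}h_n$. It is smooth on $\bR$ by ($\alpha$) and analytic on $(0,\infty)$ by ($\beta$). Let $n\equiv\epsilon$. By ($\beta$) and ($\gamma$), $\gamma_n(h^\epsilon)\ge n-1$.

Let $Q_n\le q\le Q_{n+1}$ and $k\le b_q$. Use ($\delta$) for the terms of index at most $n$, and ($\alpha$) for those of index at least $n+2$. This gives $|(h^\epsilon)^{(k)}|\le q\cdot k!$ on $[-2,2]$, so $q\in X(h^\epsilon)$. Hence $X(h^0)\cup X(h^1)$ contains all large integers, and one of these two sets lies in $\mathcal U$. The corresponding $h^\epsilon$ is definable on $(0,1)$ and violates \eqref{gammabound}. \qed

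\subsection{Proof of Theorem \ref{sharp}(iii)} Let $(\tau_ag)(x,y)=g(x-a,y)$. Each $\tau_a$ is continuous on $F$. Fix a continuous seminorm $p$. The increasing sets
$$Z_N=\{a\in\bR:p\circ\tau_a\le Np_N\}$$
cover $\bR$, so by Baire's theorem one of them is dense in some interval. Any translate of a $Z_N$ lies in some $Z_{N'}$. Hence some $Z_N$ is dense in $(-2,3)$.

Let $n$ be given by Lemma \ref{hump} for $p_N$. Finitely many intervals $I_n+a_i$ with $a_i\in Z_N$ cover $\overline J$. By (1), $s_0=\sum_i\tau_{a_i}u_i$ with $u_i\in\cS(I_n\times J)$. For a polynomial $P$ we get
$$p(Ps_0^2)\le N\sum_ip_N\big((\tau_{-a_i}P)(\tau_{-a_i}s_0)\,u_i\big).$$
Since $p$ was arbitrary, $P\mapsto Ps_0^2\in F$ is continuous in the topology of $C^\infty(\bR)$. Polynomials are dense in $C^\infty(\bR)$ and $F$ is complete, so $hs_0^2\in F$ for every smooth $h$. By Lemma \ref{nogo}, $\cS$ is not flabby. \qed

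\appendix
\section{Cauchy estimates in $\Rae$}\label{app}

Here ``definable'' refers to $\Rae$.

\subsection{Proposition}\label{anexp} Every definable real analytic function $f$ on an open $U\subset\bR^n$ is controlled.

\medskip
For globally subanalytic functions and for $n=1$ this follows from Kaiser \cite{Ka}. For restricted log-exp-analytic functions it follows from Opris \cite{Op}. The proof below adjoins exponentials one at a time as in \cite{DMM}, and uses a finiteness argument of Denef and van den Dries \cite{DD}.

\subsection{Notation} Fix an ultrafilter of definable subsets of $U$. ``Almost all $t$'' means all $t$ in some member of it. Let $K$ be the field of definable functions of $t$, identified when they agree for almost all $t$. Let $H\supset K$ be the field of definable functions of $(t,s)$, identified when for almost all $t$ they agree for all small $s>0$. By o-minimality and definable choice, both are elementary extensions of $\Rae$. Write $g\asymp g'$ if, for almost all $t$, the ratio $g/g'$ has a finite non-zero limit as $s\to0^+$.

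An element is \emph{infinitesimal} if its absolute value is below every positive real. Convergent real power series can be evaluated at infinitesimals, compatibly with ring operations and composition.

A \emph{monomial group} is a divisible subgroup $\fM\subset H_{>0}$ in which $m\asymp1$ only for $m=1$. For $m\in\fM\setminus\{1\}$ and $c\in K^\times$, the element $cm$ is infinitesimal if $m<1$ and infinite if $m>1$. A tuple $\varepsilon$ is \emph{admissible} if its entries are infinitesimals of the form $cm$, with $c\in K$ and $m\in\fM$. Let
$$K\{\fM\}=\{c\,m\,\Phi(\varepsilon):c\in K,\ m\in\fM,\ \Phi\text{ convergent},\ \varepsilon\text{ admissible}\}.$$
This is a ring. For sums, note that a bounded ratio $c'm'/(cm)$ is a real number plus an admissible infinitesimal.

\subsection{Lemma}\label{normal} Let $g\in K\{\fM\}$, and fix finitely many elements of $\fM$ that are less than $1$.
\begin{enumerate}
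\item[(a)] There are multiplicatively independent $z_1,\dots,z_r<1$ in $\fM$ such that each fixed element is $z^\sigma$ for some $\sigma\in\bN_0^r$, and
$$g=c\,y^\mu\Phi(b,y),\qquad y=(\lambda z_1,\dots,\lambda z_r).$$
Here $c,\lambda\in K$, $\lambda\ge1$, $\mu\in\mathbb Z^r$, $\Phi$ is convergent, and $b$ is a tuple of infinitesimals of $K$.
\item[(b)] For such $b,y$, let $\Psi=\sum a_\alpha(B)Y^\alpha$ be convergent with $\Psi(b,y)\ne0$. Then $\Psi(b,y)=a_\alpha(b)y^\alpha(1+G(\varepsilon))$ for some $\alpha$, some admissible $\varepsilon$, and some convergent $G$ with $G(0)=0$.
\end{enumerate}

Proof: (a) In an ordered $\bQ$-vector space, finitely many positive elements lie in the cone spanned by linearly independent positive elements. This is Perron's algorithm, which we recall. Suppose that $v_1,\dots,v_r$ are chosen and $v>0$ is new. If $v$ is not in their span, adjoin it. Otherwise rescale the $v_i$ so that $v$ is a sum of distinct terms $\pm v_i$. If both $+v_i$ and $-v_k$ occur, replace the larger of $v_i,v_k$ by their positive difference. The cone grows and the sum gets shorter, so eventually no negative term remains.

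Write $g=c\,m\,\Phi(\varepsilon)$. Apply the above in $\fM$ to the fixed elements, to the monomials $m_i\ne1$ of the non-zero entries $\varepsilon_i=c_im_i$, and to whichever of $m^{\pm1}$ is less than $1$. After taking roots of the $z_k$ we have $m=z^\mu$ and $m_i=z^{\beta_i}$, with $0\ne\beta_i\in\bN_0^r$. Choose $\lambda\ge1+\sum|c_i|$. Then $\varepsilon_i=(r_i+b_i)y^{\beta_i}$, with $r_i$ real and $b_i\in K$ infinitesimal. Substitute this into $\Phi$.

(b) Let $I$ be the ideal generated by all $a_\alpha Y^\alpha$ in the Noetherian local ring $\bR\{B,Y\}$. Those with $|\alpha|\le d$ generate it, for some $d$. Comparing coefficients of $Y^\beta$ shows that $a_\beta Y^\beta\in(Y)I$ for $|\beta|>d$. By Krull's intersection theorem, the sum of these terms also lies in $(Y)I$. So
$$\Psi=\sum_{|\alpha|\le d}a_\alpha Y^\alpha(1+G_\alpha),\qquad G_\alpha\in(Y).$$
Evaluate at $(b,y)$ and factor out the non-zero term with the largest $z^\alpha$. \qed

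\subsection{Lemma}\label{all} There is a monomial group $\fM$, containing all real powers of $s$, with $K\{\fM\}=H$.

\medskip
Proof: The real powers of $s$, $\log(1/s)$, $\log\log(1/s),\dots$ generate a monomial group satisfying $\log\fM\subset K\{\fM\}$. By Zorn's lemma, enlarge it to a maximal such group $\fM$.

By Lemma \ref{normal}, each non-zero element of $K\{\fM\}$ is $cm(1+G(\varepsilon))$ with $G(0)=0$. So $K\{\fM\}$ is a field closed under $\log$. Moreover, its infinitesimals have the form $G(\varepsilon)$ with $G(0)=0$. Expanding a restricted analytic function at the nearest real point, we see that $K\{\fM\}$ is closed under such functions too.

Let $g\in K\{\fM\}$. Then $e^g\asymp m$ for some $m\in\fM$, for otherwise $\fM\cdot e^{\bQ g}$ would contradict maximality. Hence $g-\log m=c+\delta$, with $c\in K$ and $\delta\in K\{\fM\}$ infinitesimal. Thus $e^g=e^cme^\delta\in K\{\fM\}$. By Theorem \ref{terms}, $K\{\fM\}=H$. \qed

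\subsection{Proof of Proposition \ref{anexp}} Choose $\bQ$-linearly independent positive reals $\omega_1,\dots,\omega_n$, and put $s^\omega=(s^{\omega_1},\dots,s^{\omega_n})$. By the two lemmas, in $H$ we have
$$f(t+s^\omega)=c\,y^\mu\Phi(b,y),\qquad \Phi=\sum a_\alpha(B)Y^\alpha,\qquad s^{\omega_i}=z^{\sigma_i}.$$
For $\kappa\in\bN_0^n$ put $\sigma(\kappa)=\sum\kappa_i\sigma_i$. This map is injective. Set $a_\alpha=0$ for $\alpha\notin\bN_0^r$. The series
$$G(B,X)=\sum_\kappa a_{\sigma(\kappa)-\mu}(B)X^\kappa$$
converges, because $|\sigma(\kappa)-\mu|=O(1+|\kappa|)$. For almost all $t$, the function
$$h_t(x)=f(t+x)-c(t)\,G\big(b(t),\lambda(t)^{|\sigma_1|}x_1,\dots,\lambda(t)^{|\sigma_n|}x_n\big)$$
is analytic near $x=0$, and it is definable in $(t,x)$. In $H$ we have $h_t(s^\omega)=c\,y^\mu\Psi(b,y)$, where $\Psi$ consists of the terms of $\Phi$ with $\alpha+\mu\notin\sigma(\bN_0^n)$.

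We claim that the germ $h_t$ is zero for almost all $t$. Otherwise, for almost all $t$, independence of the $\omega_i$ shows that $h_t(s^\omega)$ is asymptotic to a non-zero multiple of $s^{\kappa(t)\cdot\omega}$, with $\kappa(t)\in\bN_0^n$. The function
$$\kappa(t)\cdot\omega=\lim_{s\to0^+}\frac{\log|h_t(s^\omega)|}{\log s}$$
is definable with countable range, so its range is finite. Hence $h_t(s^\omega)\asymp z^{\sigma(\kappa)}$ for a fixed $\kappa$. But Lemma \ref{normal}(b) gives $h_t(s^\omega)\asymp z^{\alpha+\mu}$ with $\alpha+\mu\notin\sigma(\bN_0^n)$. This is impossible in a monomial group, and the claim follows.

Cauchy's inequalities for $G$ now give a definable $A_0$ with $\|D^kf(t)\|\le A_0(t)^{k+1}k!$ for all $k$, on one member of the ultrafilter. The ultrafilter was arbitrary, so by compactness finitely many such sets cover $U$. We may thus assume that $A_0$ is defined on $U$, and that $A_0\ge\rho_U$.

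It remains to make the bound locally bounded. The Taylor series at $t$ represents $f$ on the ball of radius $1/A_0(t)$. So for $|x-t|<1/(2A_0(t))$,
$$\|D^kf(x)\|\le A_0(t)^{k+1}k!\sum_{i\ge0}\binom{k+i}{i}2^{-i}=(2A_0(t))^{k+1}k! .$$
The function $A(x)=\inf\{2A_0(t):|x-t|<1/(2A_0(t))\}$ is definable and locally bounded, and it satisfies \eqref{cauchy}. \qed

\end{document}
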